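\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\title{Toric Fano varieties with divisorial contractions to subvarieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent Proof. \quad}
\newcommand{\qed}{\hfill q.e.d.\bigskip}
\newcommand{\G}{\mathop{\rm G}\nolimits}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{{\bf Z}}
\newcommand{\TT}{{\cal T}}

\begin{document}
\maketitle

\begin{abstract}
We study smooth toric Fano $d$-folds which admit a contraction of a divisor onto a $k$-dimensional subvariety, for arbitrary $k$. For $d\geq 2k+3$ we classify them by a finite set of fans depending only on $k$, and we show that this range is optimal. For $k=2,3$, the classification in every dimension then follows from the existing lists in dimension at most nine. For $d\geq k+3$ we prove that the Picard number is at most $2k+3$, and we determine when equality holds.
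\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a toric {\em Fano} $d$-fold we mean a smooth projective toric variety $X$ of dimension $d$ with $-K_X$ ample. Complete lists are available for $d\leq 9$ (see {\O}bro \cite{obro} and Lorenz-Paffenholz \cite{lp}).

Suppose that $X$ has an extremal contraction which sends a divisor onto a subvariety of dimension $k$. Such varieties were classified by Bonavero \cite{bonavero} for $k=0$, $d\geq 3$, and by Sato \cite{sato} for $k=1$, $d\geq 5$. Their Picard numbers satisfy $\rho(X)\leq 3$ and $\rho(X)\leq 5$, respectively. These two bounds hold even without a torus action (see Tsukioka \cite{tsukioka} and Casagrande \cite{cascurve}). For $k\geq 2$ we know of no classification valid in all dimensions.

In this paper we treat every $k$. We prove the following.
\begin{itemize}
\item If $d\geq k+3$, then $\rho(X)\leq 2k+3$. This is sharp for every $d$ and $k$, and we list all cases of equality (Theorem \ref{picard}).
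\item If $d\geq 2k+3$, then $X$ is obtained by an explicit construction from a unique member of a finite set of fans of dimension at most $2k+2$, which we call $k$-models (Theorem \ref{main}). For every $k$ this fails when $d=2k+2$ (Example \ref{sharp}).
\item For large $d$, the number of varieties with a marked contraction is an affine function of $d$. For $k\leq 3$, the list in any dimension $d\geq 2k+3$ is read off from the list in dimension $2k+3$ (Section \ref{list}). This settles the cases of contractions to surfaces and to threefolds.
\end{itemize}
The target of the contraction need not be projective. As in \cite{bonavero} and \cite{sato}, we also deduce a classification of the toric varieties which become Fano after one blow-up (Section \ref{blow}).

The method of \cite{sato} is a case analysis on $\rho(X)$, and we do not use it. We start instead from the counting argument of Casagrande \cite{casvert}, in the form of the special facets of {\O}bro \cite{obro}, and apply it on the image of the exceptional divisor. Our construction is a variant of the canonical extension, or wedge, of Ewald \cite{ewald} (see also Choi-Park \cite{choipark}). The main point is that every $X$ with $d\geq 2k+3$ arises from it.

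%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Primitive relations and Fano fans}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section collects the facts that we need. We identify a nonsingular cone with the set of its primitive generators, and write $\G(\Sigma)$ for the set of all generators of a fan $\Sigma$. A {\em primitive collection} is a minimal subset of $\G(\Sigma)$ which is not a cone. On a smooth projective toric variety, numerical classes of $1$-cycles are linear relations among the generators. The coefficient of $v$ in a relation is its intersection number with the divisor $D_v$, and the sum of the coefficients is its anti-canonical {\em degree}. We denote by $S_6$ the del Pezzo surface of degree $6$.

\begin{Prop}[Reid \cite{reid}]\label{reid}
Every extremal ray of a smooth projective toric variety is spanned by a relation
$$\sum_{p\in P}p=\sum_{q\in Q}b_qq\qquad(b_q\in\Z_{>0}),$$
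where $P$ is a primitive collection and $Q$ is a cone disjoint from $P$. Every maximal cone containing $Q$ contains all but one of the elements of $P$.
\end{Prop}

\begin{Prop}[Casagrande \cite{cascontr}, \cite{casbir}, \cite{casvert}]\label{cas}
Let $X$ be a toric Fano $d$-fold.
\begin{enumerate}
\item An effective class of degree $1$ is extremal. If two generators $x,y$ do not form a cone, then $x+y$ is either zero or a generator which forms a cone with $x$.
\item If $x+y=z$ and $x+w=v$ are relations among generators with $y\neq w$, then $w=-z$ and $v=-y$.
\item $\rho(X)\leq 2d$, with equality if and only if $X\cong(S_6)^{d/2}$.
\end{enumerate}
\end{Prop}

\begin{Def}\label{contraction}
{\rm
Let $X$ be a toric Fano $d$-fold with fan $\Sigma$ in a lattice $N$, and put $m=d-k\geq 2$. A {\em divisorial contraction to a $k$-fold} is given by a primitive collection $I=\{x_1,\ldots,x_m\}$ and a relation
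$$x_1+\cdots+x_m=\alpha x\qquad(x\in\G(\Sigma),\ \alpha\geq 1)$$
with the following property. The maximal cones containing $x$ are the sets
$$F_{\tau,i}=\tau\cup\{x\}\cup(I\setminus\{x_i\})\qquad(\tau\in\TT,\ 1\leq i\leq m),$$
for some family $\TT$ of $k$-element subsets of $T:=\G(\Sigma)\setminus(I\cup\{x\})$.
}
\end{Def}

This says that the relation is contractible in the sense of \cite[Section 2]{cascontr}. It defines a birational morphism $\varphi:X\to Y$ under which $D_x$ is a ${\bf P}^{m-1}$-bundle over a smooth projective toric $k$-fold $Z$. Every extremal divisorial contraction is of this form, and $\varphi$ is extremal if and only if $Y$ is projective (see \cite[Sections 2 and 3]{cascontr}). Since $X$ is Fano, $\alpha<m$.

We shall also need fans which are not complete.

\begin{Def}
{\rm
A {\em Fano fan} is a finite nonsingular fan $\Lambda$ whose support $|\Lambda|$ is convex of full dimension, with the following property: for each maximal cone $\sigma$, the linear form $u_\sigma$ which is $1$ on $\sigma$ is $\leq 0$ on all other generators.
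}
\end{Def}

The complete Fano fans are the fans of toric Fano varieties. The {\em level} of $v$ with respect to $\sigma$ is $\pair{u_\sigma}{v}$, the sum of its coordinates in the basis $\sigma$. Let $\{u_\sigma^e\}_{e\in\sigma}$ be the dual basis. The polyhedron
$$\Delta(\Lambda)=\{u\mid\pair{u}{v}\leq 1\mbox{ for all }v\in\G(\Lambda)\}$$
is simple, its vertices are the $u_\sigma$, and its edges at $u_\sigma$ have the directions $-u_\sigma^e$. Such an edge is unbounded exactly when $\sigma\setminus\{e\}$ lies in the boundary of $|\Lambda|$. We then call $\sigma\setminus\{e\}$ a {\em boundary wall}, and $u^e_\sigma$ is the primitive inner normal of a facet of $|\Lambda|$. Otherwise, the adjacent maximal cone is obtained by replacing $e$ with a generator $n(\sigma,e)$ whose $e$-coordinate is $-1$. In this case the edge has lattice length $1-\pair{u_\sigma}{n(\sigma,e)}\geq 1$.

The next lemma is well known for complete fans (see \cite[Section 2]{obro}).

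\begin{Lem}\label{slot}
Let $\sigma$ be a maximal cone of a Fano fan and $v\notin\sigma$ a generator.
\begin{enumerate}
\item Let $l\geq 1$ be at most the length of the edge in the direction $-u^e_\sigma$. Then $\pair{u_\sigma-lu^e_\sigma}{v}\leq 1$. If equality holds, then $v=n(\sigma,e)$ and $l$ is the length of the edge.
\item Suppose that $v$ has level $0$. Call $e\in\sigma$ a {\em slot} of $v$ if the $e$-coordinate of $v$ is negative. Then $v$ has a slot, and for each slot $e$ this coordinate is $-1$ and $v=n(\sigma,e)$. In particular, distinct generators of level $0$ have no common slot.
\end{enumerate}
\end{Lem}

\proof
The point $u_\sigma-lu^e_\sigma$ lies on the edge, which gives (1). For (2), note that the coordinates of $v\neq 0$ add up to zero, and apply (1) with $l=1$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Picard number}\label{pic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

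We keep the notation of Definition \ref{contraction}, and denote by $\overline{w}$ the image of $w$ modulo the span of $I\cup\{x\}$. The $\overline{\tau}$ for $\tau\in\TT$ are the maximal cones of the fan of $Z$. Given $\tau\in\TT$, every vector $w$ has a unique expression
$$w=c(w)x+\sum_{j=1}^m a_j(w)x_j+\sum_{t\in\tau}b_t(w)t\qquad\mbox{with}\quad\min_j a_j(w)=0.$$
If $a_i(w)=0$, these are the coordinates of $w$ in the basis $F_{\tau,i}$. Put $a(w)=\sum_j a_j(w)$ and $\psi_\tau(w)=\sum_t b_t(w)$. For $F=F_{\tau,i}$, the linear form $\psi_{\tau,i}:=u_F-u_F^x\in\Delta(\Sigma)$ is given by
\begin{equation}\label{psi}
\psi_{\tau,i}(w)=\psi_\tau(w)+a(w)-m\,a_i(w).
\end{equation}
By Lemma \ref{slot} (1), we have
\begin{equation}\label{key}
\psi_\tau(v)+a(v)\leq 1\qquad\mbox{for all }v\in T.
\end{equation}
If equality holds and $v\notin\tau$, then for every $i$ with $a_i(v)=0$, the generator $v$ equals $n(F_{\tau,i},x)$ and has level $0$ with respect to $F_{\tau,i}$.

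Put $\nu=\sum_{v\in T}v$. We call $\tau$ {\em special} if $\overline{\nu}$ lies in the cone $\overline{\tau}$. A special $\tau$ exists, and it satisfies $\psi_\tau(\nu)\geq 0$.

For $1\leq\alpha<m$ and $m\geq 3$, consider two varieties with the relation $x_1+\cdots+x_m=\alpha x$:
\begin{itemize}
\item the $m$-fold $B_{m,\alpha}$ with generators $x_1,\ldots,x_m,\ \pm x,\ x_1-x$;
\item the $(m+1)$-fold $C_{m,\alpha}$ with generators $x_1,\ldots,x_m,\ \pm x,\ \pm t,\ \pm(x-t)$, which is an $S_6$-bundle over ${\bf P}^{m-1}$.
\end{itemize}
They are Fano, of Picard numbers $3$ and $5$, and contract $D_x$ to a point and to a curve, respectively (see \cite{bonavero}, \cite{sato}, or Proposition \ref{construct} below).

\begin{Thm}\label{picard}
Let $X$ be a toric Fano $d$-fold with a divisorial contraction to a $k$-fold, where $d\geq k+3$. Then
$$\rho(X)\leq 2k+3.$$
Equality holds if and only if, for some $1\leq\alpha<m=d-k$,
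$$X\cong B_{m,\alpha}\times(S_6)^{k/2}\ \ (k\mbox{ even})\qquad\mbox{or}\qquad X\cong C_{m,\alpha}\times(S_6)^{(k-1)/2}\ \ (k\mbox{ odd}).$$
\end{Thm}

\proof
Since $\rho(X)=|T|+1-k$, we have to show $|T|\leq 3k+2$. Let $\tau$ be special, and put $T_l=\{v\in T\mid\psi_\tau(v)=l\}$. Then
\begin{equation}\label{count}
|T|=\sum_{v\in T}\bigl(1+\psi_\tau(v)\bigr)-\psi_\tau(\nu)\leq 2|T_1|+|T_0|.
\end{equation}
Call $v$ {\em exceptional} if $v\in T_1\setminus\tau$, or if $v\in T_0$ and $a(v)>0$. Such a $v$ gives equality in (\ref{key}) and has $a(v)\leq 1$. Hence $v=n(F_{\tau,i},x)$ for at least $m-1$ indices $i$. As $m\geq 3$, there is at most one exceptional generator. We call it $o$ when it exists.

\medskip

(A) \underline{$T_1=\tau\cup\{o\}$.} Here $o=-x+\sum_t b_t(o)t$. Replacing $x$ by $o$ in $F_{\tau,i}$ gives a maximal cone $F'$ with $u_{F'}=\psi_{\tau,i}$. The generator $x$ and the elements of $T_0$ have level $0$ with respect to $F'$, and they lie in the span of $\tau\cup\{o\}$. Counting slots, we get $|T_0|+1\leq k+1$. So $|T|\leq 3k+2$.

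\medskip

(B) \underline{$T_1=\tau$.} Fix $F=F_{\tau,i}$. A non-exceptional $v\in T_0$ has $a(v)=0$, and its level with respect to $F$ is $c(v)\leq 0$. Those with $c(v)=0$ have their slots in $\tau$, so there are at most $k$ of them.

We claim that at most one has $c(v)<0$. If the edge from $u_F$ in the direction $-u_F^x$ has length at least $2$, then $\pair{u_F-2u^x_F}{v}=-c(v)\geq 1$, and so $v=n(F,x)$. Suppose that the length is $1$, and put $n=n(F,x)$. Then $n\in T\setminus\tau$ and $\psi_{\tau,i}(n)=1$. By (\ref{psi}) and (\ref{key}), we have $a_i(n)=0$ and $\psi_\tau(n)+a(n)=1$. Since $n\notin T_1$, we have $a_j(n)>0$ for some $j$. With respect to $(F\setminus\{x\})\cup\{n\}$, the generator $v$ has level $0$ and $x_j$-coordinate $c(v)a_j(n)<0$. So $x_j$ is a slot of $v$, and the claim follows.

Allowing for $o$, we get $|T_0|\leq k+2$, and again $|T|\leq 3k+2$.

\medskip

Now suppose that $|T|=3k+2$. By (\ref{count}), $\psi_\tau(\nu)=0$, and hence $\overline{\nu}=0$. Thus every $\tau\in\TT$ is special. For every $\tau$, all the above estimates are equalities, and $\psi_\tau\geq -1$ on $T$. Note also that any $v\in T$ with $\overline{v}\neq 0$ belongs to $T_1$ for some $\tau$: choose $\tau$ such that $\overline{v}$ lies in the cone $\overline{\tau}$.

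Assume first that (B) occurs for some $\tau$. Then each $t\in\tau$ is a slot of a generator $v_t=n(F_{\tau,i},t)$ in the span of $\tau$. The exceptional generator $o=x_j-x+\sum_t b_t(o)t$ has level $0$ with respect to $F_{\tau,i}$ for $i\neq j$. It can have no slot in $\tau$, so $o=x_j-x$. This $o$ is exceptional for every member of $\TT$, so (B) occurs for all of them. Adjacent members of $\TT$ therefore span the same sublattice. Hence all members span one sublattice $N'$, which is complementary to the span of $I\cup\{x\}$. Every $v\in T$ with $\overline{v}\neq 0$ lies in $N'$. The other elements of $T$ are $o$ and the generator with $c(v)<0$, which must be $-x$. So $X$ is the product of $B_{m,\alpha}$ and a toric Fano $k$-fold with $3k$ generators. We conclude by Proposition \ref{cas} (3).

Assume next that (A) occurs for every $\tau$. The $k+1$ elements of $T_0\cup\{x\}$ have one slot each with respect to $F'$, and the slot of $x$ is $o$. Hence $o=t_1-x$ for some $t_1\in\tau$, and
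$$T_0=\{v_t=t^*-t\mid t\in\tau\},\qquad\mbox{where }t^*\in\tau\cup\{o\}.$$
Let $\tau'=(\tau\setminus\{t_1\})\cup\{t_2\}$ be the adjacent member of $\TT$. Its exceptional generator is $t'-x$ for some $t'\in\tau'$. If $t'\in\tau$, then $t'-x$ would be a second exceptional generator for $\tau$. So $t'=t_2$. By Proposition \ref{cas} (2), $t_1+t_2=x$, and no other generator $t$ has the property that $t-x$ is a generator.

We have $\psi_{\tau'}(t_1)=\psi_{\tau'}(o)=-1$. The inequalities $-1\leq\psi_{\tau'}(v_t)\leq 1$ now give $v_{t_1}=o-t_1=-x$, and $t^*\in\tau\setminus\{t_1\}$ for $t\neq t_1$. In the latter case $v_t=n(F_{\tau,i},t)$. As before, it follows that the span $N'$ of $\tau\setminus\{t_1,t_2\}$ does not depend on $\tau$, and that it contains $T\setminus\{\pm t_1,\pm t_2,-x\}$. So $X$ is the product of $C_{m,\alpha}$ and a toric Fano $(k-1)$-fold with $3(k-1)$ generators, and Proposition \ref{cas} (3) applies.

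Conversely, the listed products have Picard number $2k+3$.\qed

In the remaining case $d=k+2$, Proposition \ref{cas} (3) gives $\rho(X)\leq 2k+4$, with equality for $(S_6)^{d/2}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first describe the classifying objects. They do not involve $d$.

\begin{Def}
{\rm
A {\em $k$-model} is a Fano fan $\Lambda$ in a lattice $N_0$ of rank $k+1+r$, where $r\geq 0$, together with distinct generators $x,x_1,\ldots,x_r$ satisfying the following.
\begin{itemize}
\item[(M1)] Every maximal cone containing $x$ contains $x_1,\ldots,x_r$. Modulo the span of $x,x_1,\ldots,x_r$, these cones are the maximal cones of a complete fan.
\item[(M2)] For each $j$, the generators other than $x_j$ span $N_0\otimes{\bf R}$.
\item[(M3)] There is an integer $\alpha\geq 1$ such that
$$s_\alpha:=\alpha x-x_1-\cdots-x_r$$
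satisfies $\pair{u}{s_\alpha}=-1$ for the primitive inner normal $u$ of every facet of $|\Lambda|$.
\end{itemize}
The order of the $x_j$ is irrelevant. An integer $\alpha$ as in (M3) is called {\em admissible}. The model is {\em free} if $-x\in|\Lambda|$, and {\em rigid} otherwise.
}
\end{Def}

For a free model, $\pair{u}{x}=0$ for all facet normals $u$, so every $\alpha\geq 1$ is admissible. For a rigid model exactly one $\alpha$ is admissible. The $k$-models with $r=0$ are the toric Fano $(k+1)$-folds with a marked toric prime divisor.

Let $\alpha$ be admissible, $m\geq r+2$ and $d=m+k$. Take new vectors $A=\{x_{r+1},\ldots,x_m\}$, and define a lattice of rank $d$ by
$$N=(N_0\oplus\Z^A)\big/\Z(x_{r+1}+\cdots+x_m-s_\alpha).$$

\begin{Prop}\label{construct}
Suppose that
\begin{equation}\label{fano}
\pair{u_\sigma}{s_\alpha}<m-r\qquad\mbox{for every maximal cone }\sigma\in\Lambda.
\end{equation}
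Then $\G(\Lambda)\cup A\subset N$ is the set of generators of a toric Fano $d$-fold $X(\Lambda,\alpha,d)$. The relation $x_1+\cdots+x_m=\alpha x$ is a divisorial contraction to a $k$-fold. Whether it is extremal does not depend on $d$.
\end{Prop}

\proof
Let $\Delta$ be the set of linear forms on $N$ which are $\leq 1$ on $\G(\Lambda)\cup A$. Restriction to $N_0$ maps $\Delta$ onto
$$\Delta'=\Delta(\Lambda)\cap\{\pair{\cdot}{s_\alpha}\leq m-r\},$$
and the fibers are simplices. By (M3), $\Delta'$ is bounded. By (\ref{fano}), its vertices are the $u_\sigma$ together with one point on each unbounded edge of $\Delta(\Lambda)$.

At a vertex of $\Delta$, all elements of $A$ except at most one take the value $1$. For $y\in A$, the face of $\Delta$ on which $A\setminus\{y\}$ takes the value $1$ maps isomorphically onto $\Delta'$. So the sets of vectors which take the value $1$ at the vertices of $\Delta$ are
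\begin{equation}\label{cones}
\sigma\cup(A\setminus\{y\})\quad(\sigma\mbox{ maximal},\ y\in A)\qquad\mbox{and}\qquad\beta\cup A\quad(\beta\mbox{ a boundary wall}).
\end{equation}
These are bases of $N$; for the second kind we use (M3). Hence they are the maximal cones of a complete Fano fan.

By (M1), the boundary walls containing $x$ are the $\sigma\setminus\{x_j\}$ with $x\in\sigma$ and $j\leq r$. Thus the maximal cones containing $x$ are as in Definition \ref{contraction}.

Finally, the relations among $\G(\Lambda)\cup A$ correspond to the relations among $\G(\Lambda)$ and $s_\alpha$. By (\ref{cones}), the relations given by pairs of adjacent maximal cones are the same for all $d$. They generate the Mori cone, so the last assertion follows.\qed

\begin{Thm}\label{main}
Let $k\geq 0$.
\begin{enumerate}
\item Let $d\geq 2k+3$. Every toric Fano $d$-fold with a divisorial contraction to a $k$-fold is isomorphic, together with its contraction, to $X(\Lambda,\alpha,d)$ for some $k$-model $\Lambda$ and some admissible $\alpha$ satisfying {\rm(\ref{fano})}. The integer $\alpha$ and the isomorphism class of the model are unique.
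\item Every $k$-model has $r\leq k+1$. There are only finitely many $k$-models up to isomorphism.
\end{enumerate}
\end{Thm}

For the proof, let $X$ be as in (1), so that $m\geq k+3$. We use the notation of Section \ref{pic}, and put $\xi^-=\max(0,-\xi)$ for a real number $\xi$. We need three lemmas.

Fix a special $\tau_0$ and an index $i$ with $a_i(\nu)=0$, where coordinates are taken with respect to $\tau_0$. Put $\psi=\psi_{\tau_0,i}$. By (\ref{psi}), $\psi(\nu)\geq a(\nu)$. By Lemma \ref{slot} (1), $\psi\leq 1$ on $T$, with equality for at most $k+1$ elements. Therefore
\begin{equation}\label{budget}
a(\nu)+\sum_{v\in T}\psi(v)^-\leq k+1.
\end{equation}

\begin{Lem}\label{twins}
Let $A$ be the set of those $x_j$ for which $a_j(v)=0$ for all $v\in T$, and put $r=m-|A|$. Then $x_i\in A$ and $r\leq a(\nu)\leq k+1$.
\end{Lem}

\proof
If $a_i(v)\geq 1$ for some $v\in T$, then (\ref{psi}) and (\ref{key}) give $\psi(v)\leq 1-m\leq -(k+2)$. This contradicts (\ref{budget}). So $x_i\in A$. It follows that $a_j(\nu)=\sum_{v\in T}a_j(v)$ for all $j$, whence $r\leq a(\nu)$.\qed

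Renumber so that $A=\{x_{r+1},\ldots,x_m\}$, and note that $|A|\geq 2$. Let $N_0$ be the span of $\tau_0\cup\{x,x_1,\ldots,x_r\}$. It contains $\G(\Sigma)\setminus A$ and $x_{r+1}+\cdots+x_m=s_\alpha$, and $N/N_0\cong\Z^A/\Z(1,\ldots,1)$. Hence the elements of $A$ have equal coefficients in every relation, and their permutations are automorphisms of $\Sigma$ which fix $N_0$.

For each $\tau\in\TT$, the set $\tau\cup\{x,x_1,\ldots,x_r\}$ is a basis of $N_0$. Let $u_{\tau,j}$ be the $x_j$-coordinate in this basis. Then $\psi_{\tau,i}=\psi_\tau+\sum_{j\leq r}u_{\tau,j}$ on $N_0$.

\begin{Lem}\label{positive}
For every $\tau\in\TT$ and $j\leq r$, we have $u_{\tau,j}\geq 0$ on $\G(\Sigma)\setminus A$.
\end{Lem}

\proof
Let $L\subset T$ be the union of the members of $\TT$. If $z\in T\setminus L$, then $x+z\in L\cup\{0,x_1,\ldots,x_r\}$ by Proposition \ref{cas} (1). So it suffices to prove the assertion on $L$. By the convexity criterion, this amounts to the nefness of the divisor $M_j=\sum_{y\in L}u_{\tau_0,j}(y)D_{\overline{y}}$ on $Z$.

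Suppose that $M_j$ is negative on an extremal relation $\sum_P\overline{p}=\sum_Qb_q\overline{q}$ of $Z$, where $P,Q\subset L$. Put
$$w=\sum_Pp-\sum_Qb_qq,\qquad\kappa=|P|-\sum_Qb_q,\qquad\delta=\sum_Q(1-\psi(q)).$$
Then $w$ is a combination of $x,x_1,\ldots,x_r$ in which $x_j$ has a negative coefficient. So $a_i(w)\geq 1$. The numbers $a_l(w)$ do not depend on $\tau$, because $\overline{w}=0$.

Choose $\tau\supset Q$. By Proposition \ref{reid} it omits exactly one $p\in P$, and for this $\tau$ we have $\psi_\tau(p)=1-\kappa$ and $a(p)=a(w)$. Thus $a(w)\leq\kappa$ by (\ref{key}), and $\psi(w)\leq\kappa-m$ by (\ref{psi}). Consequently
\begin{equation}\label{long}
\sum_P(1-\psi(p))=\kappa-\psi(w)+\sum_Qb_q(1-\psi(q))\geq m+\delta.
\end{equation}

We claim that $\psi(p)\leq 0$ for at most $\delta+2$ elements of $P$. Let $\Gamma$ be the face of $\Delta(\Sigma)$ on which $I\setminus\{x_i\}$ takes the value $1$. It contains the lattice point $\psi$. Consider the function $\theta=\pair{\cdot}{x+\sum_Qq}$ on $\Gamma$. Its maximum is $\theta(\psi)+\delta+1$, and the vertices which attain it correspond to the cones $F_{\tau,i}$ with $\tau\supset Q$.

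We walk from $\psi$ to such a vertex. If $\psi$ is not a vertex, it lies inside the edge joining the vertex of $F_{\tau_0,i}$ to a neighboring vertex. We first move to the end with the larger value of $\theta$, or to the vertex of $F_{\tau_0,i}$ if the two values agree. After that we follow edges of $\Gamma$ along which $\theta$ increases.

Each move brings exactly one new generator to the value $1$. Each move raises $\theta$ by at least $1$, except possibly a first move whose new generator is $x\notin P$. So at most $\delta+1$ elements of $P$ reach the value $1$ on the way. At the end, all but one of the elements of $P$ have the value $1$. This proves the claim.

Together with (\ref{long}), the claim gives $\sum_P\psi(p)^-\geq m-2\geq k+1$. Since $a(\nu)\geq r\geq 1$, this contradicts (\ref{budget}).\qed

\begin{Lem}\label{nef}
The divisors $D_y$ for $y\in A$ are nef on $X$.
\end{Lem}

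\proof
Otherwise there is an extremal relation $\omega:=\sum_Pp=\sum_Qb_qq$ of $X$ in which the elements of $A$ occur on the right-hand side, with a common coefficient $b\geq 1$. In particular $P\subset N_0$. The set $P$ is linearly independent, because $Q\neq\emptyset$ and $(P\setminus\{p\})\cup Q$ is a cone for some $p\in P$.

Choose $\tau$ such that $\overline{\omega}$ lies in the cone $\overline{\tau}$, and put $\psi'=\psi_{\tau,i}$. The elements of $P$ on which all $u_{\tau,j}$ vanish lie in the span of $\tau\cup\{x\}$, so there are at most $k+1$ of them. By Lemma \ref{positive}, the number of the other elements is at most $\sum_ju_{\tau,j}(\omega)\leq\psi'(\omega)$. Hence
$$|P|\leq k+1+\psi'(\omega).$$
On the other hand, $\psi'\leq 1$ on all generators, $\psi'(s_\alpha)=-r$, and the relation has positive degree. So
$$\psi'(\omega)\leq\sum_{Q\setminus A}b_q-br=\sum_Qb_q-bm<|P|-m.$$
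These inequalities give $m<k+1$, a contradiction.\qed

\noindent Proof of Theorem \ref{main}. \quad
Let $\Lambda$ be the fan in $N_0$ formed by the cones of $\Sigma$ which do not meet $A$. For $y\in A$, the piecewise linear function on $\Sigma$ which is $1$ at $y$ and $0$ at the other generators is convex by Lemma \ref{nef}. So it vanishes on the convex cone spanned by $\G(\Sigma)\setminus A$. Therefore this convex cone is $|\Lambda|$.

A maximal cone $\sigma$ of $\Lambda$ is then a basis of $N_0$. It extends to a maximal cone $F=\sigma\cup(A\setminus\{y\})$ of $\Sigma$, and $u_\sigma$ is the restriction of $u_F$. Hence $\Lambda$ is a Fano fan. Since
$$y=s_\alpha-\sum_{y'\in A\setminus\{y\}}y',$$
the inequality $\pair{u_F}{y}\leq 0$ is exactly (\ref{fano}). If $\sigma\setminus\{e\}$ is a boundary wall, then $n(F,e)$ cannot belong to $\G(\Lambda)$, so it equals $y$. Thus $\pair{u^e_\sigma}{s_\alpha}=-1$, which is (M3). Condition (M1) follows from Definition \ref{contraction}, and (M2) from the definition of $A$. The varieties $X$ and $X(\Lambda,\alpha,d)$ are Fano with the same generators, so they coincide.

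Conversely, consider any $X(\Lambda,\alpha,d)$ and any $\tau\in\TT$. For $j\leq r$, the $x_j$-coordinate in the basis $\tau\cup\{x,x_1,\ldots,x_r\}$ is a facet normal of $|\Lambda|$, so it is nonnegative on $T$. By (M2), it is positive at some element of $T$. Therefore $a_j$ vanishes on $T$ if and only if $j>r$. So the contraction determines $A$, and hence $\Lambda$ and $\alpha$. This proves (1).

For any model and admissible $\alpha$, condition (\ref{fano}) holds for large $d$. Then Lemma \ref{twins}, applied to $X(\Lambda,\alpha,d)$, shows that $r\leq k+1$. Thus $N_0$ has rank $n\leq 2k+2$. Finiteness now follows as in \cite{obro}. Choose a maximal cone $\sigma$ containing the sum of all generators of $\Lambda$. The levels add up to a nonnegative number, so each level is at least $-n$. By Lemma \ref{slot} (1), in the basis $\sigma$ we have
$$\G(\Lambda)\subset\Bigl\{(v_1,\ldots,v_n)\in\Z^n\ \Big|\ v_l\geq -n-1\mbox{ for all }l,\ \sum_l v_l\leq 1\Bigr\}.$$
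This set is finite, and $\G(\Lambda)$ determines $\Lambda$.\qed

The bound $d\geq 2k+3$ cannot be lowered, even for extremal contractions.

\begin{Ex}\label{sharp}
{\rm
Let $N$ be the lattice of rank $2k+2$ generated by $x,x_1,\ldots,x_{k+2}$ and $y_1,\ldots,y_{k+1}$, with the relations
$$x_1+\cdots+x_{k+2}=x,\qquad y_1+\cdots+y_{k+1}=-x_1.$$
Take as generators these vectors together with $-x$ and $z=x_1-x$. The map $u\mapsto(p,q)=(\pair{u}{x},\pair{u}{x_1})$ sends the polytope on which all generators are $\leq 1$ onto the hexagon
$$-1\leq p\leq 1,\qquad -k-1\leq q\leq 1,\qquad -1\leq p-q\leq k+1.$$
The fibers are products of two simplices, and the hexagon has the normal fan of $S_6$. As in Proposition \ref{construct}, we obtain a toric Fano $(2k+2)$-fold on which the first relation is a divisorial contraction to ${\bf P}^k$. Omitting the inequality $p\leq 1$ shows in the same way that the target is Fano. So the contraction is extremal.

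For $\tau=\{y_2,\ldots,y_{k+1}\}$, we have $a_1(z)=1$ and $a_j(y_1)=1$ for $j\geq 2$. No $a_j$ vanishes on $T$, so this contraction does not come from a $k$-model.
}
\end{Ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classified list}\label{list}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to make condition (\ref{fano}) explicit. Let $f_k$ and $g_k$ be the numbers of free and of rigid $k$-models.

\begin{Thm}\label{range}
Let $\Lambda$ be a $k$-model, $\alpha$ admissible and $m=d-k\geq k+3$.
\begin{enumerate}
\item If $\Lambda$ is rigid, then $\alpha\leq k+2$.
\item If $k\leq 3$ or $\alpha\geq k+2$, then {\rm(\ref{fano})} is equivalent to $\alpha<m$. If $k+2\leq\alpha<m$, the contraction is extremal.
\item For large $d$, the number of isomorphism classes of pairs consisting of a toric Fano $d$-fold and a divisorial contraction to a $k$-fold is
$$f_k\,(d-k-1)+g_k.$$
If $k\leq 3$, this holds for all $d\geq 2k+3$.
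\end{enumerate}
\end{Thm}

We work in the complete fan $\Sigma$ of $X(\Lambda,\alpha,d')$ for some large $d'$. Put $\|w\|=\max_F\pair{u_F}{w}$, where $F$ runs over the maximal cones of $\Sigma$. Then $\|w\|=\pair{u_F}{w}$ if and only if $w$ lies in the cone $F$. For lattice vectors $w$ and $\eta$, the function $\xi\mapsto\|w+\xi\eta\|$ is convex and piecewise linear, with integral slopes. Along each linear piece, the point $w+\xi\eta$ stays in one maximal cone.

\begin{Lem}\label{line}
Let $S$ be a cone of $\Lambda$ whose sum is
$$\omega=-\lambda x+\sum_{j\leq r}(1+a_j)x_j+\sum_{t\in\tau}b_tt,$$
where $\tau\in\TT$, $\lambda\geq 1$ and $a_j,b_t\geq 0$. Put $e=|S|-r$ and $h=\sum a_j+\sum b_t$. Then $\lambda\leq e+1\leq k+2$. If $\lambda\geq 2$, then $h\leq e-1$.
\end{Lem}

\proof
Let $f(\xi)=\|\omega+\xi x\|$ for $0\leq\xi\leq\lambda$. We have $f(0)=r+e$ and $f(\lambda)=r+h$. For $\xi<\lambda$, the point $\omega+\xi x$ lies in no cone containing $x$, so all slopes of $f$ are $\leq 0$. Let $[\lambda',\lambda]$ be the piece of slope $0$, with $\lambda'=\lambda$ if there is none. Then $\lambda'+h\leq e$.

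If $\lambda'<\lambda$, this piece lies in a maximal cone $F$ with respect to which $x$ has level $0$. So $x$ has both a positive and a negative coordinate in the basis $F$. The coordinates of $\omega+\lambda x$ are at most $1+h$, and those of $\omega+\lambda'x$ are nonnegative. The positive coordinate of $x$ therefore gives $\lambda-\lambda'\leq 1+h$. In all cases $\lambda\leq e+1$, and $e\leq k+1$ because $N_0$ has rank $k+1+r$.

If $\lambda'=0$, the negative coordinate of $x$ shows that some coordinate of $\omega$ is at least $\lambda$. But the coordinates of $\omega$ are $0$ or $1$. So $\lambda\geq 2$ implies $\lambda'>0$, and then $h<e$.\qed

\begin{Lem}\label{depth}
If $R$ is a cone of $\Sigma$ with $l$ generators, where $1\leq l\leq 3$, then $\pair{u_F}{x}\geq -l!$ for some maximal cone $F\supset R$.
\end{Lem}

\proof
Let $\eta$ be the sum of $R$, and put $f(\xi)=\|x+\xi\eta\|$ for $\xi\geq 0$. For large $\xi$ we have $f(\xi)=l\xi+\pair{u_F}{x}$ with some $F\supset R$. On a piece of slope less than $l$, the vector $\eta$ has a coordinate $\leq -1$ in the corresponding cone. So the length of such a piece is at most the value of $f$ at its left end.

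Let $[0,\xi_0]$ be the part where the slope is $\leq 0$, and put $\gamma=f(\xi_0)\leq f(0)=1$. The pieces of negative slope have total length at most $1-\gamma$, so $\xi_0\leq 1$. If $l\geq 2$, the piece of slope $1$ has length at most $\gamma$. If $l=3$, the piece of slope $2$ has length at most $2\gamma$. Hence $-\pair{u_F}{x}=\lim(l\xi-f(\xi))$ is at most $1-\gamma$, $2$ or $3+3\gamma$ for $l=1,2,3$, respectively.\qed

\noindent Proof of Theorem \ref{range}. \quad
(1) Let $W$ be the largest linear subspace contained in $|\Lambda|$. By (M3), $-s_\alpha$ lies in a cone of $\Lambda$, and the generators outside $W$ which occur in it have coefficient $1$. Let $S$ be the set of these generators. Their sum is $-s_\alpha+w$ with $w\in W$.

Choose $\tau$ such that $\overline{w}$ lies in the cone $\overline{\tau}$. The $u_{\tau,j}$ are facet normals of $|\Lambda|$, so they vanish on $w$. Thus $w=cx+\sum b_tt$ with $b_t\geq 0$. Since $\Lambda$ is rigid, some facet normal is positive on $x$. It vanishes on $w$, so $c\leq 0$. Now Lemma \ref{line} gives $\alpha\leq\alpha-c\leq k+2$.

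(2) For $\sigma\ni x$, inequality (\ref{fano}) reads $\alpha<m$. Assume that $\alpha<m$, and let $\sigma$ maximize $\pair{u_\sigma}{s_\alpha}$. If $s_\alpha$ has a negative coordinate in the basis $\sigma$, then $\pair{\cdot}{s_\alpha}$ increases along the corresponding edge of $\Delta(\Lambda)$. So this edge is unbounded, and the coordinate is $-1$ by (M3). Thus
$$s_\alpha=w-\omega,\qquad\pair{u_\sigma}{s_\alpha}=\|w\|-|S|,$$
where $\omega$ is the sum of a subset $S\subset\sigma$, and $w$ is a positive combination of a subset $R\subset\sigma\setminus S$.

Choose $\tau$ such that $\overline{w}$ lies in the cone $\overline{\tau}$. Since $w\in|\Lambda|$, we have
$$w=-\mu x+\sum_{j\leq r}a_jx_j+\sum_{t\in\tau}b_tt\qquad(a_j,b_t\geq 0).$$
If $\mu\leq 0$, then $w$ lies in the cone $\sigma'=\tau\cup\{x,x_1,\ldots,x_r\}$. In this case $\|w\|-|S|\leq\pair{u_{\sigma'}}{w-\omega}=\alpha-r$, and (\ref{fano}) holds.

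If $\mu\geq 1$, apply Lemma \ref{line} to $\omega=w-s_\alpha$ with $\lambda=\alpha+\mu$. We get $\alpha\leq k+1$, $\mu\leq e$ and $h\leq e-1$. So this case does not occur for $\alpha\geq k+2$. Suppose that $k\leq 3$. Since $1\leq|R|\leq k+1-e$, we have $1\leq e\leq k$, and Lemma \ref{depth} gives
$$\|w\|\leq h+\mu\,|R|!\leq e-1+e\,(k+1-e)!\leq k+2+e.$$
The last inequality is immediate for the six pairs $1\leq e\leq k\leq 3$. Hence $\pair{u_\sigma}{s_\alpha}\leq k+2-r<m-r$.

If $\alpha\geq k+2$, we may take $m=\alpha+1$. Then the relation has degree $1$, so it is extremal. By Proposition \ref{construct}, it is extremal for every $m>\alpha$.

(3) By (2) and the finiteness of the set of models, for large $d$ each free model satisfies (\ref{fano}) exactly for $\alpha=1,\ldots,m-1$, and each rigid model satisfies it for its unique $\alpha$. For $k\leq 3$, this holds as soon as $m\geq k+3$, by (1) and (2). Now apply Theorem \ref{main}.\qed

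Thus, for $k\leq 3$, every $k$-model already occurs in dimension $2k+3$. This gives the following description.

\begin{Cor}\label{recipe}
Let $k\leq 3$ and $d\geq 2k+3$. The toric Fano $d$-folds with an extremal contraction of a divisor to a $k$-fold are exactly the following, where $\Lambda$ runs over the models of the divisorial contractions to $k$-folds in dimension $2k+3$:
\begin{enumerate}
\item $X(\Lambda,\alpha,d)$ with $\alpha\leq k+2$ admissible, provided that the contraction of $X(\Lambda,\alpha,2k+3)$ is extremal;
\item $X(\Lambda,\alpha,d)$ with $\Lambda$ free and $k+2<\alpha<d-k$.
\end{enumerate}
\end{Cor}

For $k=0$ there are two models, both free. Their generators are $\{\pm x\}$ and $\{\pm x,\ x_1,\ x_1-x\}$, in agreement with \cite{bonavero}. For $k=1$, the list of \cite[Section 4]{sato} consists of eighteen series with $\alpha$ arbitrary, which come from free models, and two series with $\alpha=1$, which come from rigid models. The latter are Cases 2 and 3 of (IIb)(4) there. For $k=2$ and $k=3$, the input of Corollary \ref{recipe} is the list of toric Fano $7$-folds \cite{obro} and of toric Fano $9$-folds \cite{lp}, respectively. The lists of \cite{lp} also cover all smaller dimensions. We do not print the resulting tables.

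\begin{Rem}
{\rm
For $k\geq 4$, the models are found by a finite search in the set displayed at the end of the proof of Theorem \ref{main}. Condition (\ref{fano}) then has to be tested for $\alpha\leq k+1$. In the finitely many dimensions $k+3\leq d\leq 2k+2$, we have proved Theorem \ref{picard} but no classification.
}
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Toric varieties with a Fano blow-up along a $k$-fold}\label{blow}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The divisorial contractions with $\alpha=1$ are precisely the blow-ups of smooth complete toric varieties along invariant subvarieties. So Theorems \ref{picard}, \ref{main} and \ref{range} give the following.

\begin{Cor}
Let $Y$ be a smooth complete toric $d$-fold, not necessarily projective. Let $Z\subset Y$ be an irreducible invariant subvariety of dimension $k$ such that the blow-up of $Y$ along $Z$ is Fano.
\begin{enumerate}
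\item If $d\geq k+3$, then $\rho(Y)\leq 2k+2$. Equality holds if and only if the blow-up is $B_{d-k,1}\times(S_6)^{k/2}$ or $C_{d-k,1}\times(S_6)^{(k-1)/2}$.
\item If $d\geq 2k+3$, then $Y$ is obtained from $X(\Lambda,1,d)$ by contracting $D_x$, for a unique $k$-model $\Lambda$, and $Z$ corresponds to the cone $\{x_1,\ldots,x_{d-k}\}$. The models which occur are those for which $\alpha=1$ is admissible and satisfies {\rm(\ref{fano})}.
\item The number of such pairs $(Y,Z)$, up to isomorphism, is independent of $d$ for large $d$. If $k\leq 3$, it is the same for all $d\geq 2k+3$.
\end{enumerate}
\end{Cor}

\end{document}
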